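\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Highest waves in several dimensions]{Highest waves for Whitham-type equations in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct highest traveling waves in $d\ge2$ space dimensions for the Whitham equation and for related equations with dispersion of order $-s\in(-1,0)$. In the plane, every rectangular lattice carries a doubly periodic highest wave with isolated crests. Whatever the aspect ratio, the cusp is round: the wave drops from its crest like $C|x|^s$, with an explicit constant that depends on neither the direction nor the periods. The same holds for cubic lattices in all dimensions. There is also exactly one radially decreasing highest solitary wave. Its speed is supercritical if $d\le4$ and exactly critical if $d\ge6$.
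\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:evolution}
\eta_t+\eta\eta_{x_1}+(L\eta)_{x_1}=0,\qquad x\in\R^d,\quad d\ge2,
\end{equation}
in which $L$ is a Fourier multiplier with a radial symbol $m$ of order $-s\in(-1,0)$. The two main examples are the Whitham symbol, for which $s=1/2$, and the Bessel symbol:
\begin{equation}\label{eq:examples}
m(\xi)=\sqrt{\frac{\tanh|\xi|}{|\xi|}}\qquad\text{and}\qquad m(\xi)=(1+|\xi|^2)^{-s/2}.
\end{equation}
For functions of $x_1$ alone these give the Whitham equation and a fractional Korteweg--de Vries equation. For long waves, \eqref{eq:evolution} formally reduces to the Zakharov--Kuznetsov equation. We work under the following hypothesis, which covers both examples (Lemma~\ref{lem:examples}).
\begin{itemize}
\item[(H)] There are $s\in(0,1)$, $b>0$ and a positive measure $\sigma$ on $[b,\infty)$ such that
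\[
m(\xi)=\int\frac{d\sigma(\lambda)}{\lambda+|\xi|^2},\qquad m(0)=1,
\]
and $\nu(t)=\int e^{-\lambda t}\,d\sigma(\lambda)$ satisfies $\nu(t)=\nu_0(t)+O(1)$ as $t\to0$, where $\nu_0(t)=t^{s/2-1}/\Gamma(s/2)$.
\end{itemize}

The function $\eta=\varphi(x-\mu te_1)$ solves \eqref{eq:evolution} in the sense of distributions whenever
\begin{equation}\label{eq:steady}
-\mu\varphi+\tfrac12\varphi^2+L\varphi=0\qquad\text{in }\R^d.
\end{equation}
Solutions of \eqref{eq:steady} are always taken to be bounded and continuous. A \emph{highest wave} is a nonconstant solution with $\max\varphi=\mu$, and a \emph{solitary wave} is a nonzero solution that tends to zero at infinity.

\subsection{Main results}

Whitham's problem is to decide whether a highest wave exists and to find the form of its crest. We solve it for waves that depend on several variables. The answer involves the constant
\begin{equation}\label{eq:constant}
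C_{d,s}=\frac{\Gamma(1-s)\,\Gamma(\frac{d+s}2)}{2^s\,\Gamma(1-\frac s2)\,\Gamma(\frac d2+s)}.
\end{equation}
For $P\in(0,\infty)^d$, a function is called $P$-periodic if it has period $P_j$ in $x_j$ for every $j$. The condition $d\le5-3s$ below holds for all $s$ when $d=2$, and for the Whitham symbol also when $d=3$.

\begin{theorem}\label{thm:periodic}
Assume \textup{(H)} and let $P\in(0,\infty)^d$. Suppose that $d\le5-3s$ or that $P_1=\dots=P_d$. Then \eqref{eq:steady} has a $P$-periodic highest wave $\varphi\in C^{0,s}(\R^d)$ with speed $\mu\in(0,1)$. It is even in each variable, smooth outside the lattice $\prod_jP_j\Z$, and satisfies $\partial_j\varphi<0$ for $0<x_j<P_j/2$. Moreover,
\begin{equation}\label{eq:cusp}
\partial^\gamma\big(\mu-\varphi(x)-C_{d,s}|x|^s\big)=o\big(|x|^{s-|\gamma|}\big)\qquad\text{as }x\to0
\end{equation}
for every multi-index $\gamma$, including $\gamma=0$.
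\end{theorem}

Thus the wave becomes rotationally symmetric at its crest, however elongated the period cell is. This is a property of the equation rather than of our construction.

\begin{theorem}\label{thm:round}
Assume \textup{(H)}. Let $\varphi$ be any $P$-periodic highest wave that, for every $j$, is even in $x_j$, nonincreasing for $0<x_j<P_j/2$, and not independent of $x_j$. Suppose that $d\le5-3s$ or that $\varphi$ is invariant under permutations of the variables. Then \eqref{eq:cusp} holds.
\end{theorem}

In the plane, an even and monotone periodic highest wave is therefore either a function of one variable or has a round point cusp. For the Whitham symbol the constant is $C_{2,1/2}=\sqrt2\,\Gamma(\frac54)/\Gamma(\frac34)\approx1.046$. For comparison, \eqref{eq:constant} with $d=1$ returns the known one-dimensional value $\sqrt{\pi/2}\approx1.253$.

For solitary waves, the dimension also affects the speed.

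\begin{theorem}\label{thm:solitary}
Assume \textup{(H)}. For every $d\ge2$ there is exactly one pair $(\varphi,\mu)$ such that $\varphi$ is a radial, nonincreasing, highest solitary wave with speed $\mu$. This wave belongs to $C^{0,s}(\R^d)$, is smooth outside the origin and satisfies \eqref{eq:cusp}. One of the following alternatives holds.
\begin{itemize}
\item[(i)] $1<\mu<2$, and $\varphi$ decays exponentially.
\item[(ii)] $\mu=1$, $\varphi(x)=O(|x|^{-2})$ at infinity, and $\varphi\notin L^1(\R^d)$.
\end{itemize}
Alternative \textup{(i)} holds if $d\le4$, and alternative \textup{(ii)} holds if $d\ge6$.
\end{theorem}

We do not decide which alternative occurs for $d=5$, and we do not treat unequal periods when $d>5-3s$.

\begin{remark}
Hypothesis (H) is in force from now on. We write $X\lesssim Y$ for an inequality that holds up to a positive constant factor, and $X\eqsim Y$ when both $X\lesssim Y$ and $Y\lesssim X$.
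\end{remark}

\subsection{Background}

In one dimension, Whitham \cite{Whitham} predicted a highest wave with a square-root cusp. Ehrnstr\"om and Wahl\'en \cite{EW} constructed periodic highest waves by global bifurcation and proved that $\mu-\varphi\eqsim|x|^{1/2}$. The corresponding result for all $s\in(0,1)$ is due to {\O}rke \cite{Orke} for the Bessel symbol and to Hildrum and Xue \cite{HX} for homogeneous symbols. Highest solitary waves were obtained in \cite{TWW,ENW} for the Whitham symbol and in \cite{YX} for the Bessel symbol.

The constant at the crest was found for one periodic wave by Enciso, G\'omez-Serrano and Vergara \cite{EGV}, with computer assistance. Ehrnstr\"om, M{\ae}hlen and Varholm \cite{EMV} determined it for all even, monotone highest Whitham waves, by a method which they report to work for $s$ above roughly $1/3$. Lien \cite{Lien} treats higher derivatives.

All of these works concern functions of one variable. Two-dimensional solitary waves of small amplitude are known for a different model, the full-dispersion Kadomtsev--Petviashvili equation with surface tension \cite{EG,EGN}. To our knowledge, no highest wave that is not one-dimensional has previously been constructed for a Whitham-type equation.

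Two difficulties have no counterpart on the line. First, one-dimensional waves also solve \eqref{eq:steady}, and one must prevent a wave, or its rescalings at the crest, from collapsing onto such a ridge. We do this by showing that ridges violate a Hardy-type inequality which our waves satisfy. Second, the equation that governs the crest is posed in $\R^d$, and a periodic wave gives it no rotational symmetry. We prove that the mixed derivatives of the wave have a sign, and use this sign to compare $x_i\partial_j\varphi$ with $x_j\partial_i\varphi$ in the limit.

Several tools are borrowed. The Stieltjes representation of the Whitham symbol and the use of positivity on odd functions come from \cite{EW}. So does the idea of reaching the optimal H\"older exponent through estimates that are uniform in the exponent, which was carried out for general $s$ in \cite{Orke}. Lemma~\ref{lem:sqrt} is a variant of Glaeser's inequality \cite{Glaeser}. Cabr\'e \cite{Cabre} used the linearized operator to find the sign of a mixed derivative for saddle solutions of the Allen--Cahn equation. Our uniqueness proof adapts the monotonicity argument of Frank, Lenzmann and Silvestre \cite{FLS}, which builds on \cite{CS}.

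\subsection{Outline}

Section~\ref{sec:prelim} collects facts about $L$ and about the homogeneous operator that replaces it at small scales. Section~\ref{sec:periodic} begins with a priori properties of monotone waves and with Theorem~\ref{thm:holder}, which gives $C^{0,s}$ regularity for every solution $\varphi\le\mu$, without any symmetry. Its central results are Propositions~\ref{prop:lower} and~\ref{prop:radial}, which overcome the two difficulties above. It ends with the construction of highest waves. Section~\ref{sec:solitary} treats the speed, decay and uniqueness of the solitary wave.

\section{Preliminaries}\label{sec:prelim}

We write both operators as superpositions of the heat semigroup $S_t=e^{t\Delta}$. This allows us to use the product structure of the Gaussian.

\subsection{The operator \texorpdfstring{$L$}{L}}

\begin{lemma}\label{lem:examples}
The symbols in \eqref{eq:examples} satisfy \textup{(H)}.
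\end{lemma}

\begin{proof}
For the Bessel symbol take $d\sigma=\pi^{-1}\sin(\pi s/2)(\lambda-1)^{-s/2}\,d\lambda$ on $(1,\infty)$, which gives $\nu(t)=e^{-t}\nu_0(t)$.

For the Whitham symbol write $m(\xi)=f(|\xi|^2)$, so that
\[
f(z)^2=\sum_{n\ge0}\frac{2}{z+(n+\frac12)^2\pi^2}.
\]
The square root of a Stieltjes function is a Stieltjes function \cite[Lemma~2.12]{EW}. Since $f$ is real analytic on $(-\pi^2/4,\infty)$ and vanishes at infinity, it has the required representation with $b=\pi^2/4$. The Laplace transform of $\nu-\nu_0$ is $f(z)-z^{-1/4}$, which is integrable on the line $\re z=1$. By Fourier inversion, $e^{-t}(\nu-\nu_0)$ is bounded.
\end{proof}

Hypothesis (H) gives
\[
L=\int_0^\infty S_t\,\nu(t)\,dt,\qquad \int_0^\infty\nu\,dt=1,\qquad \nu(t)\lesssim e^{-bt}\quad(t\ge1).
\]
In particular, $L$ is convolution with a positive radial kernel of mass one. The rescaled weights $\nu_r(t)=r^{2-s}\nu(r^2t)$ satisfy
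\begin{equation}\label{eq:weights}
\nu_r\lesssim\nu_0\ \text{ uniformly in }r>0,\qquad \nu_r\to\nu_0\ \text{ pointwise as }r\to0.
\end{equation}

For $0\le\alpha\le s$ let $[f]_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$, and let $\delta_h^2f=f(\cdot+h)+f(\cdot-h)-2f$. Differentiating the heat kernel gives $|D^kS_tf|\lesssim[f]_\alpha t^{(\alpha-k)/2}$ for $k\ge1$. Hence
\begin{equation}\label{eq:heatdiff}
|\delta_h^2S_tf|\lesssim[f]_\alpha\min\big(|h|^\alpha,\,|h|^2t^{\alpha/2-1}\big).
\end{equation}
We integrate this bound, and the analogous one for first differences, against $\nu\lesssim\nu_0$. Splitting the integrals at $t=|h|^2$ and using $s<1$, we find
\begin{equation}\label{eq:smoothing}
|\delta_h^2Lf|\lesssim[f]_\alpha|h|^{\alpha+s}\ \text{ uniformly for }\alpha\in[0,s],\qquad [Lf]_s\lesssim\|f\|_\infty.
\end{equation}

To treat periodic and solitary waves together we allow $P=\infty$, meaning that all periods are infinite; $P<\infty$ means that all are finite. Let $\T_P=\prod_j\R/P_j\Z$ and $\T_\infty=\R^d$. For a set of indices $J$ let
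\[
\Omega_J=\{x\in\T_P:0<x_j<P_j/2\text{ for all }j\in J\}.
\]
Let $g_t$ be the heat kernel on $\R$ and $p_t^j$ its $P_j$-periodization, with $p_t^j=g_t$ if $P=\infty$. Define
\[
G_t^J(x,y)=\prod_{j\in J}\big(p_t^j(x_j-y_j)-p_t^j(x_j+y_j)\big)\prod_{j\notin J}p_t^j(x_j-y_j).
\]
We omit the braces around $J$ and write, for instance, $\Omega_1$ and $G_t^{12}$.

\begin{lemma}\label{lem:kernels}
Let $f$ be locally integrable on $\T_P$, with at most polynomial growth.
\begin{itemize}
\item[(i)] The kernel $G_t^J$ is symmetric and positive on $\Omega_J\times\Omega_J$. If $f$ is odd in $x_j$ for every $j\in J$, then $S_tf(x)=\int_{\Omega_J}G_t^J(x,y)f(y)\,dy$.
\item[(ii)] If $f$ is even in $x_j$ and nondecreasing for $0<x_j<P_j/2$, then so is $S_tf$.
\item[(iii)] Let $P=\infty$, $r>0$ and $\Lambda\ge1$. For $r^2\le t\le2r^2$ and $x,y\in\Omega_J$ with $|x|,|y|\le\Lambda r$,
\[
G_t^J(x,y)\gtrsim_\Lambda r^{-d}\prod_{j\in J}\frac{x_jy_j}{r^2}.
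\]
\end{itemize}
\end{lemma}

\begin{proof}
The factors with $j\in J$ are the Dirichlet heat kernels of $(0,P_j/2)$, and (i) follows by reflection. For (ii), apply (i) to $f(\cdot+he_j)-f(\cdot-he_j)$ with $0<h<P_j/2$; this function is odd in $x_j$ and nonnegative on $\Omega_j$. Part (iii) follows from
\[
g_t(a-c)-g_t(a+c)=(\pi t)^{-1/2}e^{-(a^2+c^2)/4t}\sinh\frac{ac}{2t}.\qedhere
\]
\end{proof}

For measurable $\psi\ge0$ on $\Omega_J$ we set
\[
Q_J(\psi)=\int_0^\infty\iint G_t^J(x,y)\psi(x)\psi(y)\,dx\,dy\,\nu(t)\,dt.
\]
The same form with $P=\infty$ and $\nu_0$ in place of $\nu$ is denoted by $Q_J^0$.

\subsection{The homogeneous operator}

In this subsection we work in $\R^n$ with $n\ge1$, since both $n=d$ and $n=d-1$ will be needed. The Riesz potential $I_s=\int_0^\infty S_t\,\nu_0\,dt$ has the kernel $K_0(x)=\kappa|x|^{s-n}$ with $\kappa>0$. From the Fourier transform of $|x|^z$ (see \cite[Chapter~V, \S1]{Stein}) one has, for $-n<\re z<-s$,
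\begin{equation}\label{eq:riesz}
I_s|x|^z=\ell_n(z)|x|^{z+s},\qquad \ell_n(z)=2^{-s}R\Big(-\frac{z+s}2\Big)R\Big(\frac{n+z}2\Big),
\end{equation}
where $R(a)=\Gamma(a)/\Gamma(a+s/2)$. The number
\[
H_{n,s}=\ell_n\Big(-\frac{n+s}2\Big)=2^{-s}R\Big(\frac{n-s}4\Big)^2
\]
is the sharp constant in Hardy's inequality for $I_s$ \cite{Herbst}. Since $R(1-s)=2R(-s)$, the constant \eqref{eq:constant} can be written as
\[
C_{n,s}=2\ell_n(s)=2^{-s}R(1-s)R\Big(\frac{n+s}2\Big).
\]

\begin{lemma}\label{lem:constants}
If $n\le4-3s$, then $C_{n,s}<H_{n,s}$.
\end{lemma}

\begin{proof}
As $\log\Gamma$ is strictly convex, $R$ is strictly decreasing on $(0,\infty)$. The claim follows from $\frac{n-s}4\le1-s$ and $\frac{n-s}4<\frac{n+s}2$.
\end{proof}

The Riesz potential diverges on functions that grow like $|x|^s$. For even $f$ with $|f(x)|\lesssim|x|^s$ we use instead
\begin{align*}
\I f(x)&=\int_0^\infty\big(S_tf(x)-S_tf(0)\big)\nu_0(t)\,dt\\
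&=\frac12\int_{\R^n}\big(K_0(x+y)+K_0(x-y)-2K_0(y)\big)f(y)\,dy.
\end{align*}
Both integrals converge absolutely because $s<1$. On radial functions, $\I$ is a convolution in $\log|x|$.

\begin{lemma}\label{lem:mellin}
There is a real function $k_n$ with $(1+|\tau|)k_n(\tau)\in L^1(\R)$ such that
\[
\I\big(|x|^sF(\log|x|)\big)=|x|^{2s}(k_n*F)(\log|x|)
\]
for all bounded $F$. Its Fourier transform $\hat k_n(\theta)=\int k_n(\tau)e^{-i\theta\tau}\,d\tau$ satisfies $2\hat k_n(0)=C_{n,s}$, and $\theta\im\hat k_n(\theta)>0$ for $\theta\ne0$.
\end{lemma}

\begin{proof}
Let $\bar K(\rho)=\int_{S^{n-1}}K_0(e_1-\rho\omega)\,d\omega$ and $\kappa'=\kappa|S^{n-1}|$. Polar coordinates give the convolution formula with
\[
k_n(\tau)=\rho^{n+s}\big(\bar K(\rho)-\kappa'\rho^{s-n}\big),\qquad\rho=e^{-\tau}.
\]
This function is locally integrable. It is $O(\rho^{2s})$ as $\rho\to0$ and $O(\rho^{2s-2})$ as $\rho\to\infty$, so it decays exponentially in $\tau$. For $-n<\re z<-s$, formula \eqref{eq:riesz} reads
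\[
\ell_n(z)=\int_0^\infty\big(\bar K(\rho)-\kappa'\rho^{s-n}1_{\rho>1}\big)\rho^{z+n-1}\,d\rho-\frac{\kappa'}{z+s}.
\]
By analytic continuation this remains true for $-s<\re z<2-s$, where $(z+s)^{-1}=\int_0^1\rho^{z+s-1}\,d\rho$. Thus $\hat k_n(\theta)=\ell_n(s+i\theta)$.

Let $\theta>0$. Gauss's product for $\Gamma$ shows that, for real $a$, the nonzero number $R(a+i\theta)$ has the argument $-\Phi(a)$, where
\[
\Phi(a)=\sum_{j\ge0}\int_{a+j}^{a+j+s/2}\frac{\theta\,dy}{y^2+\theta^2}.
\]
The intervals are disjoint, so $0<\Phi(a)<\pi$. Moreover $\Phi(-s)>\Phi(\frac{n+s}2)$, because $|y|<y+\frac{n+3s}2$ for $y\ge-s$. Hence
\[
\hat k_n(2\theta)=2^{-s}R(-s-i\theta)R\Big(\frac{n+s}2+i\theta\Big)
\]
has the argument $\Phi(-s)-\Phi(\frac{n+s}2)\in(0,\pi)$. Since $\im\hat k_n$ is odd, this completes the proof.
\end{proof}

The sign of $\im\hat k_n$ yields a Liouville theorem for radial solutions of $U^2=2\I U$.

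\begin{proposition}\label{prop:liouville}
Let $F$ be bounded and Lipschitz on $\R$, with $\inf F>0$ and $F^2=2k_n*F$. Then $F\equiv C_{n,s}$.
\end{proposition}

\begin{proof}
Write $k=k_n$, $C=C_{n,s}$ and $W=F-C$, so that $W^2+2CW=2k*W$. Let $\chi$ be the continuous function that equals $1$ on $[-T,T]$, vanishes outside $[-T-1,T+1]$ and is linear in between. For $V=\chi W$ put
\[
E_T=V^2+2CV-2k*V=(\chi^2-\chi)W^2+2\big(\chi\,(k*W)-k*(\chi W)\big).
\]
We have $\int|\chi(\tau)-\chi(\tau-h)|\,d\tau\le2|h|$, and $k$ has a finite first moment. So $\|E_T\|_{L^1}$ is bounded in $T$. If $W$ vanishes at $\pm\infty$, dominated convergence even gives $\|E_T\|_{L^1}\to0$ as $T\to\infty$.

Multiply by $V'$ and integrate. The term $V^2+2CV$ contributes nothing, and Plancherel's theorem gives
\[
\frac1{2\pi}\int\theta\im\hat k(\theta)\,|\hat V(\theta)|^2\,d\theta=\int V'\,(k*V)\,d\tau\lesssim\|E_T\|_{L^1}.
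\]
Let $\hat\zeta\in C_c^\infty(\R\setminus\{0\})$. By Lemma~\ref{lem:mellin}, $|\hat\zeta(\theta)|^2\lesssim_\zeta\theta\im\hat k(\theta)$, so Fatou's lemma yields
\begin{equation}\label{eq:dissipation}
\|\zeta*W\|_{L^2}^2\lesssim_\zeta\liminf_{T\to\infty}\|E_T\|_{L^1}.
\end{equation}
The Lipschitz function $\zeta*W$ is thus square integrable and vanishes at $\pm\infty$. Consequently, any locally uniform limit of translates $F(\cdot+\tau_i)$ with $|\tau_i|\to\infty$ has its Fourier transform supported at the origin. Being bounded, the limit is constant. It is positive and solves the equation, so it equals $C$.

It follows that $W$ vanishes at $\pm\infty$. Now \eqref{eq:dissipation} gives $\zeta*W=0$ for all such $\zeta$. Hence $W$ is constant, and therefore zero.
\end{proof}

\section{Periodic waves}\label{sec:periodic}

Here we prove Theorems~\ref{thm:periodic} and~\ref{thm:round}. Unless $P<\infty$ is specified, the statements include the case $P=\infty$, which is needed in Section~\ref{sec:solitary}.

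\subsection{Traveling-wave solutions}

In terms of $u=\mu-\varphi$, equation \eqref{eq:steady} reads
\begin{equation}\label{eq:u}
u^2=2Lu-\mu(2-\mu).
\end{equation}
If $u(0)=0$, then
\begin{equation}\label{eq:crest}
u^2=2\big(Lu-Lu(0)\big).
\end{equation}
Let $\M_P$ be the set of bounded continuous functions $u$ on $\T_P$ with $u(0)=0$ that, for every $j$, are even in $x_j$ and nondecreasing for $0<x_j<P_j/2$. We say that $u$ satisfies $(S_j)$ if
\begin{equation}\tag{$S_j$}
Q_j(\psi)\le\int_{\Omega_j}u\psi^2\,dx
\end{equation}
for all bounded $\psi\ge0$ on $\Omega_j$ with bounded support. This is a quantitative way of saying that $u$ depends on $x_j$, and it survives passage to limits.

\begin{lemma}\label{lem:stable}
Let $u,q\in\M_P$, and suppose that $u^2-2Lu-q$ is constant. For $0<h<P_j/2$ put
\[
p=u(\cdot+he_j)-u(\cdot-he_j),\qquad a=\tfrac12\big(u(\cdot+he_j)+u(\cdot-he_j)\big).
\]
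If $p\not\equiv0$, then $Q_j(\psi)\le\int_{\Omega_j}a\psi^2\,dx$ for all $\psi\ge0$. In particular, if $u$ is not independent of $x_j$, it satisfies $(S_j)$.
\end{lemma}

\begin{proof}
The function $p$ is odd in $x_j$ and nonnegative on $\Omega_j$. Taking differences in the equation and using Lemma~\ref{lem:kernels}(i), we obtain $ap\ge Lp>0$ on $\Omega_j$. So $p>0$ there. Insert
\begin{equation}\label{eq:picone}
2\psi(x)\psi(y)\le\psi(x)^2\frac{p(y)}{p(x)}+\psi(y)^2\frac{p(x)}{p(y)}
\end{equation}
in the definition of $Q_j$. By the symmetry of the kernel,
\[
Q_j(\psi)\le\int_{\Omega_j}\frac{Lp}{p}\,\psi^2\,dx\le\int_{\Omega_j}a\psi^2\,dx.
\]
If $u$ depends on $x_j$, then $p\not\equiv0$ along a sequence $h\to0$, and $(S_j)$ follows.
\end{proof}

We call $u\in\M_P$ \emph{submodular} if, for $i\ne j$, each increment of $u$ in $x_i$ over a subinterval of $[0,P_i/2)$ is nonincreasing for $0<x_j<P_j/2$. Where $u$ is smooth, this means that $\partial_i\partial_ju\le0$ on $\Omega_{ij}$.

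\begin{proposition}\label{prop:submodular}
Let $P<\infty$. Every solution $u\in\M_P$ of \eqref{eq:crest} is submodular.
\end{proposition}

\begin{proof}
It suffices to consider the variables $x_1$ and $x_2$. Define $p$ and $a$ as in Lemma~\ref{lem:stable} with $j=1$, so that $ap=Lp$. For $0<k<P_2/2$ let $p^\pm=p(\cdot\pm ke_2)$ and $a^\pm=a(\cdot\pm ke_2)$. We must show that $z=p^--p^+$ is nonnegative on $\Omega_{12}$, and we may assume that $p\not\equiv0$.

The function $z$ is odd in both $x_1$ and $x_2$. On $\Omega_{12}$ we have $a^+\ge a^-$ and $p^+\ge0$, and hence
\[
a^-z=Lz+(a^+-a^-)p^+\ge Lz.
\]
Let $\psi=\max(-z,0)1_{\Omega_{12}}$. Multiplying by $-\psi$, integrating, and using Lemma~\ref{lem:kernels}(i), we obtain $\int a^-\psi^2\le Q_{12}(\psi)$.

On the other hand, $Q_1$ is invariant under translations in $x_2$, so Lemma~\ref{lem:stable} gives $Q_1(\psi)\le\int a^-\psi^2<\infty$. Thus $Q_1(\psi)\le Q_{12}(\psi)$. Since $G_t^{12}<G_t^1$ on $\Omega_{12}\times\Omega_{12}$, this forces $\psi=0$.
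\end{proof}

\subsection{Regularity of solutions}

No symmetry or periodicity is assumed in this subsection.

\begin{lemma}\label{lem:sqrt}
Let $0<\beta\le2$ and $A>0$. If $w\ge0$ on $\R^d$ and $\delta_h^2w\le A|h|^\beta$ for all $h$, then
\[
\big|\sqrt{w(x)}-\sqrt{w(y)}\big|\le2\sqrt A\,|x-y|^{\beta/2}.
\]
\end{lemma}

\begin{proof}
Let $h=y-x\ne0$ and $l=\sqrt A\,|h|^{\beta/2}$. By symmetry it is enough to bound $\sqrt{w(x)}-\sqrt{w(y)}$ from above, and we may assume that $\sqrt{w(x)}\ge l$.

The numbers $D_j=w(x+2^jh)-w(x)$ satisfy $D_{j+1}\le2D_j+4^jl^2$. Therefore $2^{-n}D_n\le D_0+2^{n-1}l^2$. As $D_n\ge-w(x)$, it follows that
\[
w(x)-w(y)\le2^{-n}w(x)+2^{n-1}l^2.
\]
Choose $n\ge1$ with $2^{n-1}l\le\sqrt{w(x)}<2^nl$. Then the right-hand side is at most $2l\sqrt{w(x)}$, and we divide by $\sqrt{w(x)}+\sqrt{w(y)}$.
\end{proof}

\begin{theorem}\label{thm:holder}
Let $u\ge0$ be bounded and continuous, and suppose that $u^2-2Lu$ is constant. Then $[u]_s\le M$. On the set $\{u>0\}$ the function $u$ is smooth, and
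\begin{equation}\label{eq:interior}
|D^ku|\le M_k\,u^{1-k/s},\qquad k\ge1.
\end{equation}
The constants $M$ and $M_k$ depend only on $L$, $d$ and $k$.
\end{theorem}

\begin{proof}
By \eqref{eq:smoothing} and Lemma~\ref{lem:sqrt} with $w=u^2$, there is $M\ge1$ such that
\[
[u]_{(\alpha+s)/2}^2\le M[u]_\alpha\qquad\text{for all }\alpha\in[0,s].
\]
With $\alpha_n=(1-2^{-n})s$, induction gives $[u]_{\alpha_n}\le M[u]_0^{2^{-n}}$. Letting $n\to\infty$ proves $[u]_s\le M$.

Now let $u(x_0)>0$. Define $r$ by $u(x_0)=2Mr^s$ and set $v(x)=r^{-s}u(x_0+rx)$. Then $[v]_s\le M$, and $M\le v\le3M$ on the unit ball $B$. The equation takes the form
\[
v^2=2Av+w,\qquad A=\int_0^1S_t\,\nu_r\,dt,
\]
where $w$ differs from $2\int_1^\infty S_tv\,\nu_r\,dt$ by a constant. By \eqref{eq:weights}, all the following bounds are uniform in $u$ and $x_0$.

For $k\ge2$ we have $|D^kw|\lesssim\int_1^\infty t^{s-k/2-1}\,dt\lesssim1$. Also $w=v^2-2Av$ is bounded on $B$. So all derivatives of $w$ are bounded on $B$.

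The symbol of $A$ satisfies $|\partial^\gamma A(\xi)|\lesssim(1+|\xi|)^{-s-|\gamma|}$. Hence $A$ maps the H\"older--Zygmund space $\mathcal C^\alpha$ boundedly into $\mathcal C^{\alpha+s}$ \cite[Proposition~2.78]{BCD}. Its kernel is smooth and rapidly decreasing away from the origin, so the same gain holds locally. Since $v\ge M$ on $B$, local bounds for $v$ in $\mathcal C^\alpha(B)$ give local bounds for $v=\sqrt{2Av+w}$ in $\mathcal C^{\alpha+s}(B)$. Iteration yields $|D^kv(0)|\lesssim_k1$, which is \eqref{eq:interior}.
\end{proof}

\subsection{The shape of the cusp}

Let $u\in\M_P$ solve \eqref{eq:crest}. By Theorem~\ref{thm:holder}, the functions $u_r(x)=r^{-s}u(rx)$ are precompact for locally uniform convergence. A limit of $u_r$ along a sequence $r\to0$ is called a \emph{blow-up} of $u$.

\begin{lemma}\label{lem:blowup}
Every blow-up $U$ is even in each $x_j$ and nondecreasing for $x_j>0$. It satisfies $U(0)=0$, $[U]_s\le M$ and
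\begin{equation}\label{eq:limit}
U^2=2\I U.
\end{equation}
On $\{U>0\}$ the convergence is locally smooth, and $U$ satisfies \eqref{eq:interior}. If $P<\infty$, then $U$ is submodular. If $u$ satisfies $(S_j)$, then
\begin{equation}\label{eq:limitstable}
Q_j^0(\psi)\le\int U\psi^2\,dx
\end{equation}
for all bounded $\psi\ge0$ on $\{x_j>0\}$ with bounded support.
\end{lemma}

\begin{proof}
As $u_r$ is even, $u_r(x)^2=\int_0^\infty\delta_x^2S_tu_r(0)\,\nu_r(t)\,dt$. By \eqref{eq:weights} and \eqref{eq:heatdiff}, dominated convergence gives \eqref{eq:limit}.

If $u$ satisfies $(S_j)$, then so does $u_r$, with periods $P/r$ and weight $\nu_r$. The corresponding kernels are nonnegative and converge pointwise, so Fatou's lemma gives \eqref{eq:limitstable}. The remaining claims follow from Proposition~\ref{prop:submodular} and the scale invariance of the bounds in Theorem~\ref{thm:holder}.
\end{proof}

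We next show that the cusp is equally strong in all directions. We consider three situations:
\begin{itemize}
\item[(a)] $P<\infty$ and $d\le5-3s$;
\item[(b)] $P<\infty$ and $u$ is invariant under permutations of the variables;
\item[(c)] $P=\infty$ and $u$ is radial.
\end{itemize}

\begin{proposition}\label{prop:lower}
Let $u\in\M_P$ solve \eqref{eq:crest} and satisfy $(S_j)$ for every $j$. In each of the cases \textup{(a)--(c)}, $u(x)\eqsim|x|^s$ near the origin.
\end{proposition}

\begin{proof}
The upper bound is contained in Theorem~\ref{thm:holder}. Near the origin $u(x)\ge\max_ju(|x_j|e_j)$. By compactness it therefore suffices to show that $U(e_j)>0$ for every blow-up $U$ and every $j$.

Suppose that $U(e_1)=0$, say, and write $x=(x_1,x')$. If $P<\infty$, monotonicity and submodularity give
\begin{equation}\label{eq:slab}
0\le U(x_1,x')-U(0,x')\le U(x_1,0)=0\qquad\text{for }|x_1|\le1.
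\end{equation}
In case (b) the same holds for every variable, so $U$ vanishes on the unit ball. In case (c) this is true by radial monotonicity. Either way, \eqref{eq:limitstable} is violated.

In case (a), let $n=d-1$ and $f(x')=U(0,x')$. Let $e^{s\tau}F(\tau)$ be the mean of $f$ over the sphere $|x'|=e^\tau$, so that $0\le F\le M$. Put
\[
F_N=\frac1N\int_{-2N}^{-N}F(\tau)\,d\tau.
\]
We claim that
\begin{equation}\label{eq:sandwich}
H_{n,s}\le\liminf_{N\to\infty}F_N\le\limsup_{N\to\infty}F_N\le C_{n,s},
\end{equation}
which contradicts Lemma~\ref{lem:constants}.

For the upper bound, note that $U(x)-f(x')$ is nonincreasing in $|x_j|$ for each $j\ge2$, by submodularity. Lemma~\ref{lem:kernels}(ii) gives $S_t(U-f)(0,x')\le S_t(U-f)(0)$. So \eqref{eq:limit} implies $f^2\le2\I f$ in $\R^n$. Spherical means commute with $\I$, and Jensen's inequality and Lemma~\ref{lem:mellin} give $F^2\le2k_n*F$. We average over $(-2N,-N)$ and use that $k_n$ has a finite first moment. This yields
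\[
F_N^2\le C_{n,s}F_N+O(1/N),
\]
and the last inequality in \eqref{eq:sandwich} follows.

For the lower bound, test \eqref{eq:limitstable} for $j=1$ with $\psi(x)=1_{(1/2,1)}(x_1)\psi_N(x')$, where
\[
\psi_N(x')=|x'|^{-(n+s)/2}\,1_{\{e^{-2N}<|x'|<e^{-N}\}}.
\]
By \eqref{eq:slab} and the product form of $G_t^1$, this gives
\begin{equation}\label{eq:tested}
\int_0^\infty\beta(t)\,\langle\psi_N,S_t\psi_N\rangle\,\nu_0(t)\,dt\le\tfrac12|S^{n-1}|\,NF_N.
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^n)$, and
\[
\beta(t)=\int_{1/2}^1\int_{1/2}^1\big(g_t(a-c)-g_t(a+c)\big)\,da\,dc
\]
is positive and tends to $1/2$ as $t\to0$.

Fix a small $\eps>0$ and choose $\delta>0$ with $\beta\ge(1-\eps)/2$ on $(0,\delta)$. Since $s<n$, we have
\[
\int_\delta^\infty\langle\psi_N,S_t\psi_N\rangle\,\nu_0\,dt\lesssim_\delta\|\psi_N\|_{L^1}^2\lesssim1.
\]
By \eqref{eq:riesz} and monotone convergence there is $T>0$ with
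\[
\int_{e^{-T}<|y|<e^T}K_0(e_1-y)|y|^{-(n+s)/2}\,dy\ge H_{n,s}-\eps.
\]
By scaling, $I_s\psi_N(x')\ge(H_{n,s}-\eps)|x'|^{(s-n)/2}$ whenever $-2N+T<\log|x'|<-N-T$. Hence $\langle\psi_N,I_s\psi_N\rangle\ge(H_{n,s}-\eps)|S^{n-1}|(N-2T)$. Inserting these estimates in \eqref{eq:tested}, we find
\[
NF_N\ge(1-\eps)(H_{n,s}-\eps)N-O_\eps(1).
\]
This proves the first inequality in \eqref{eq:sandwich}.
\end{proof}

Rotational symmetry comes from the following rigidity statement.

\begin{proposition}\label{prop:radial}
A submodular blow-up $U$ with $U(x)\eqsim|x|^s$ on $\R^d$ is radial.
\end{proposition}

\begin{proof}
Subscripts on $U$ denote partial derivatives, and the sets $\Omega_J$ refer to $P=\infty$. By \eqref{eq:interior}, $U$ is smooth for $x\ne0$, with $|D^kU|\lesssim|x|^{s-k}$. Since $d\ge2$, its first and second derivatives are locally integrable and agree with the distributional ones.

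Locally uniformly in $x\ne0$, the function $S_tU_1(x)$ is bounded for $t\le1$. For $t\ge1$ it is $O(t^{s/2-1})$, because $S_tU_1(0)=0$ and $|D^2S_tU|\lesssim t^{s/2-1}$. We may thus differentiate \eqref{eq:limit} and obtain
\begin{equation}\label{eq:differentiated}
UU_1=\int_0^\infty S_tU_1\,\nu_0\,dt\qquad\text{for }x\ne0.
\end{equation}

We first claim that
\begin{equation}\label{eq:gradient}
U_1(x)\eqsim x_1|x|^{s-2}\qquad\text{on }\Omega_1.
\end{equation}
If $x_1\ge|x'|$, the upper bound follows from $|DU|\lesssim|x|^{s-1}$. Otherwise it follows from $U_1(0,x')=0$ and $|D^2U|\lesssim|x|^{s-2}$. For the lower bound let $r=|x|$. If $\Lambda$ is a large constant, then $U(\Lambda r,y')-U(r,y')\ge r^s$ for $|y'|\le r$. Hence
\[
\int_{\Omega_1\cap\{|y|\le2\Lambda r\}}y_1U_1(y)\,dy\gtrsim r^{d+s}.
\]
Lemma~\ref{lem:kernels} gives $S_tU_1(x)\ge0$ for all $t$, and $S_tU_1(x)\gtrsim x_1r^{s-2}$ for $r^2\le t\le2r^2$. Now \eqref{eq:differentiated} yields $UU_1\gtrsim x_1r^{2s-2}$, which proves \eqref{eq:gradient}. Both \eqref{eq:differentiated} and \eqref{eq:gradient} hold likewise for the other variables.

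Next, $-U_{12}$ is odd in $x_1$ and $x_2$, and nonnegative on $\Omega_{12}$ by submodularity. We claim that
\begin{equation}\label{eq:source}
N(x):=\int_0^\infty2t\,S_t(-U_{12})(x)\,\nu_0(t)\,dt\gtrsim x_1x_2|x|^{2s-2}\qquad\text{on }\Omega_{12}.
\end{equation}
Again let $r=|x|$, and write $y=(y_1,y_2,y'')$. For $r\le y_1\le2r$ and $|y''|\le r$, the estimate \eqref{eq:gradient} gives
\[
\int_r^{\Lambda r}-U_{12}\,dy_2=U_1(y_1,r,y'')-U_1(y_1,\Lambda r,y'')\gtrsim r^{s-1},
\]
provided that $\Lambda$ is large. So the integral of $-y_1y_2U_{12}$ over $\Omega_{12}\cap\{|y|\le2\Lambda r\}$ is $\gtrsim r^{d+s}$. By Lemma~\ref{lem:kernels}, the function $S_t(-U_{12})(x)$ is nonnegative for all $t$, and $\gtrsim x_1x_2r^{s-4}$ for $r^2\le t\le2r^2$. This proves \eqref{eq:source}.

Now consider $X=x_2U_1$ and $Y=x_1U_2$. Both are odd in $x_1$ and $x_2$, and by \eqref{eq:gradient} both are comparable to $x_1x_2|x|^{s-2}$ on $\Omega_{12}$. The identity $S_t(x_2f)=x_2S_tf+2t\,\partial_2S_tf$ gives
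\[
x_2S_tU_1=S_tX+2t\,S_t(-U_{12}),
\]
where all three terms are nonnegative on $\Omega_{12}$. We integrate against $\nu_0$ and use \eqref{eq:differentiated}. Then we repeat the computation with the two variables interchanged. On $\Omega_{12}$ we obtain
\[
UX=\int_0^\infty S_tX\,\nu_0\,dt+N,\qquad UY=\int_0^\infty S_tY\,\nu_0\,dt+N,
\]
with all terms finite and with the same source $N$ in both equations.

Let $\Theta=\sup_{\Omega_{12}}Y/X<\infty$, and suppose that $\Theta>1$. The function $Z=\Theta X-Y$ is nonnegative on $\Omega_{12}$, and so is $S_tZ$ by Lemma~\ref{lem:kernels}(i). By \eqref{eq:source} there is $c>0$ with
\[
UZ\ge(\Theta-1)N\ge c(\Theta-1)UX.
\]
Hence $Y\le(\Theta-c(\Theta-1))X$, contrary to the definition of $\Theta$. Thus $Y\le X$, and by the same argument $X\le Y$.

By parity and continuity, $x_2U_1=x_1U_2$ for all $x\ne0$. This holds for every pair of variables, so $U$ is constant on spheres.
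\end{proof}

\begin{theorem}\label{thm:asymptotics}
Under the assumptions of Proposition~\ref{prop:lower}, the function $u$ is positive and smooth on $\T_P\setminus\{0\}$, and $\partial_ju>0$ on $\Omega_j$. For every multi-index $\gamma$,
\[
\partial^\gamma\big(u(x)-C_{d,s}|x|^s\big)=o\big(|x|^{s-|\gamma|}\big)\qquad\text{as }x\to0.
\]
\end{theorem}

\begin{proof}
Positivity follows from Proposition~\ref{prop:lower} and monotonicity, and smoothness then follows from Theorem~\ref{thm:holder}. In particular $u$ depends on $x_j$, and so does $S_tu$ for small $t$. By Lemma~\ref{lem:kernels} and the semigroup property, $\partial_jS_tu>0$ on $\Omega_j$ for all $t>0$. Consequently $u\,\partial_ju\ge\int_1^2\partial_jS_tu\,\nu\,dt>0$ on $\Omega_j$.

Let $U$ be a blow-up. Proposition~\ref{prop:lower} gives $U\eqsim|x|^s$ on $\R^d$. The function $U$ is radial: this is clear in case (c), and follows from Proposition~\ref{prop:radial} in the other cases. Write $U(x)=|x|^sF(\log|x|)$. Then $F\eqsim1$, and $F'$ is bounded by \eqref{eq:interior}. Moreover $F^2=2k_d*F$ by \eqref{eq:limit} and Lemma~\ref{lem:mellin}. Proposition~\ref{prop:liouville} shows that $U=C_{d,s}|x|^s$.

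The blow-up is thus unique. So $u_r\to C_{d,s}|x|^s$ as $r\to0$, with all derivatives, uniformly on the unit sphere. This is the asserted expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The function $u=\mu-\varphi$ belongs to $\M_P$ and solves \eqref{eq:crest}. By Lemma~\ref{lem:stable} with $q=0$, it satisfies $(S_j)$ for every $j$. Theorem~\ref{thm:asymptotics} applies, in case (a) or (b).
\end{proof}

\subsection{Construction of a highest wave}

Equation \eqref{eq:crest} is a fixed point problem that does not involve the speed. To avoid the zero solution and the solutions that depend on fewer variables, we add a small forcing term. It leaves the inequalities $(S_j)$ behind when it is removed.

\begin{proposition}\label{prop:existence}
For every $P$, equation \eqref{eq:crest} has a solution $u\in\M_P$ that satisfies $(S_j)$ for all $j$. It can be chosen invariant under permutations if the periods are equal, and radial if $P=\infty$.
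\end{proposition}

\begin{proof}
Let $q(x)=d^{-1}\sum_j\sin^2(\pi x_j/P_j)$ if $P<\infty$, and $q(x)=1-e^{-|x|^2}$ if $P=\infty$. For $0<\eps\le1$ define
\[
T_\eps u=\sqrt{2Lu-2Lu(0)+\eps q}.
\]
By Lemma~\ref{lem:kernels}(ii), $T_\eps$ maps $\M_P$ into itself. If $u\le3$, then $T_\eps u\le\sqrt7<3$. Moreover, \eqref{eq:smoothing} gives $[T_\eps u]_{s/2}\le A$, with $A$ independent of $u$ and $\eps$. So $T_\eps$ preserves the set
\[
\mathcal K=\{u\in\M_P:u\le3,\ [u]_{s/2}\le A\}.
\]
It also preserves the symmetries mentioned in the statement, and we add these to the definition of $\mathcal K$ when they apply.

In the topology of locally uniform convergence, $\mathcal K$ is compact and convex, and $T_\eps$ is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $u_\eps\in\mathcal K$. Since $q$ depends on every variable, so does $u_\eps$. By Lemma~\ref{lem:stable}, it satisfies $(S_j)$ for every $j$. Along a sequence $\eps\to0$ the functions $u_\eps$ converge in $\mathcal K$, and both the equation and $(S_j)$ pass to the limit.
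\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Take $u$ from Proposition~\ref{prop:existence}. We are in case (a) or (b), so Theorem~\ref{thm:asymptotics} applies. In particular $u$ is nonconstant and $Lu(0)>0$.

Let $u^*=\max u$. Since $Lu<u^*$, evaluating \eqref{eq:crest} at a maximum point gives $2Lu(0)<2u^*-(u^*)^2\le1$. Hence
\[
\mu=1-\sqrt{1-2Lu(0)}
\]
lies in $(0,1)$ and satisfies $\mu(2-\mu)=2Lu(0)$. So $u$ solves \eqref{eq:u}, and $\varphi=\mu-u$ is a highest wave. Its properties follow from Theorems~\ref{thm:holder} and~\ref{thm:asymptotics}.
\end{proof}

\section{Solitary waves}\label{sec:solitary}

The previous section already supplies a radial solution and describes its crest. It remains to study the behavior at infinity and to prove uniqueness.

\subsection{Speed and decay}

The proof of the next proposition uses the test function method of \cite{MP} in low dimensions and a Pohozaev identity in high dimensions.

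\begin{proposition}\label{prop:speed}
Every radial, nonincreasing, highest solitary wave satisfies alternative \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:solitary}. The first requires $d\le5$, and the second requires $d\ge5$.
\end{proposition}

\begin{proof}
We have $\varphi\ge0$ and $\varphi(\mu-\varphi/2)=L\varphi>0$. So $\varphi>0$ and $L\varphi\le\mu\varphi$. Applying \eqref{eq:picone} with $p=\varphi$ to the kernel of $L$ gives $\langle\psi,L\psi\rangle\le\mu\|\psi\|_{L^2}^2$ for $\psi\ge0$. Replacing $\psi$ by $\psi(\cdot/\rho)$ and letting $\rho\to\infty$, we find $\mu\ge m(0)=1$. Equation \eqref{eq:u} at the origin gives $\mu(2-\mu)>0$, so $\mu<2$.

Suppose first that $\mu=1$, so that $\varphi^2=2(1-L)\varphi$. If $\varphi$ were integrable, integration would give $\varphi=0$. Let $\chi\ge0$ be smooth and compactly supported with $\chi=1$ on the unit ball, and put $\chi_\rho=\chi(\cdot/\rho)$. As $L$ has a positive kernel of mass one,
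\[
(1-L)\chi_\rho^2\le2\chi_\rho(1-L)\chi_\rho\le2\chi_\rho\|\Delta\chi_\rho\|_\infty\int_0^\infty t\nu\,dt\lesssim\rho^{-2}\chi_\rho.
\]
Testing the equation with $\chi_\rho^2$ therefore gives
\begin{equation}\label{eq:test}
\int\varphi^2\chi_\rho^2\,dx\lesssim\rho^{-2}\int\varphi\chi_\rho\,dx.
\end{equation}
By the Cauchy--Schwarz inequality, $\int\varphi^2\chi_\rho^2\lesssim\rho^{d-4}$. Monotonicity then gives $\varphi(x)\lesssim|x|^{-2}$, so (ii) holds.

If in addition $d\le4$, then $\varphi\in L^2$, and $\rho^{-2}\chi_\rho\to0$ weakly in $L^2$ as $\rho\to\infty$. Then \eqref{eq:test} forces $\varphi=0$, which is false.

Suppose now that $\mu>1$. There are $\theta<1$ and a ball $B$ such that $\varphi\le\theta L\varphi$ outside $B$. Choose $\delta>0$ so small that $\theta\int_0^\infty e^{\delta^2t}\nu\,dt\le1$. Then $w=Ae^{-\delta x_1}$ satisfies $\theta Lw\le w$, and $w\ge\varphi$ on $B$ for large $A$. Outside $B$ we have
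\[
\varphi-w\le\theta L(\varphi-w)\le\theta\sup(\varphi-w).
\]
So the supremum cannot be positive. By radial symmetry $\varphi\le Ae^{-\delta|x|}$, and (i) holds.

It remains to exclude $d\ge6$ in this case. Multiplying \eqref{eq:steady} by $\varphi$ and integrating gives
\[
E:=\langle\varphi,(\mu-L)\varphi\rangle=\tfrac12\int\varphi^3\,dx>0.
\]
By Lemma~\ref{lem:stable} and Theorem~\ref{thm:asymptotics}, $\varphi$ is smooth for $x\ne0$. It is monotone and decays exponentially, so $x\cdot\nabla\varphi\in L^1$. Parseval's identity and an integration by parts in $\xi$ give
\[
\int S_t\varphi\;x\cdot\nabla\varphi\,dx=-(2\pi)^{-d}\int\Big(\frac d2+t|\xi|^2\Big)e^{-t|\xi|^2}|\hat\varphi|^2\,d\xi.
\]
Let $\widetilde L$ be the multiplier with symbol $\int_0^\infty t|\xi|^2e^{-t|\xi|^2}\nu\,dt$. Multiplying \eqref{eq:steady} by $x\cdot\nabla\varphi$ and integrating, we obtain
\[
\langle\varphi,\widetilde L\varphi\rangle=\frac d2E-\frac d6\int\varphi^3\,dx=\frac d6E.
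\]
Since $ye^{-y}\le1-e^{-y}$ for $y\ge0$, we also have $\langle\varphi,\widetilde L\varphi\rangle\le\langle\varphi,(1-L)\varphi\rangle<E$. Hence $d<6$.
\end{proof}

\subsection{Uniqueness of the highest wave}

By (H), the operator $L$ is a superposition of resolvents of the Laplacian. On radial functions this turns the equation into a system of ordinary differential equations, which has a monotone quantity of the kind used in \cite{CS,FLS}.

\begin{proposition}\label{prop:unique}
There is at most one pair $(\varphi,\mu)$ such that $\varphi$ is a radial, nonincreasing, highest solitary wave with speed $\mu$.
\end{proposition}

\begin{proof}
Let $(\varphi_1,\mu_1)$ and $(\varphi_2,\mu_2)$ be two such pairs. Put $u_i=\mu_i-\varphi_i$, $v=u_1-u_2$ and $a=(u_1+u_2)/2$, viewed as functions of $r=|x|$. By Lemma~\ref{lem:stable} and Theorem~\ref{thm:asymptotics} they are smooth for $r>0$. We have $v(0)=0$ and $a'\ge0$, and $av-Lv$ is constant by \eqref{eq:u}.

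For $\lambda\ge b$ let $v_\lambda=\int_0^\infty e^{-\lambda t}S_tv\,dt$. This is a radial $C^1$ function, smooth for $r>0$, and
\[
v_\lambda''+\frac{d-1}rv_\lambda'=\lambda v_\lambda-v,\qquad Lv=\int v_\lambda\,d\sigma(\lambda).
\]
The bounds $|S_tv|\lesssim1$ and $|\nabla S_tv|\lesssim t^{-1/2}$ give $|v_\lambda|\lesssim\lambda^{-1}$ and $|v_\lambda'|\lesssim\lambda^{-1/2}$. Since $\int\lambda^{-1}d\sigma=m(0)=1$, the function
\[
\mathcal H(r)=av^2+\int\big((v_\lambda')^2-\lambda v_\lambda^2\big)\,d\sigma(\lambda)
\]
is well defined and continuous on $[0,\infty)$.

At the origin $v=v_\lambda'=0$, so $\mathcal H(0)\le0$. As $r\to\infty$ we have $v\to\mu_1-\mu_2$, and hence $\lambda v_\lambda\to\mu_1-\mu_2$ and $v_\lambda'\to0$. By dominated convergence and Proposition~\ref{prop:speed},
\[
\lim_{r\to\infty}\mathcal H(r)=\Big(\frac{\mu_1+\mu_2}2-1\Big)(\mu_1-\mu_2)^2\ge0.
\]

On compact subsets of $\{r>0\}$, the gradient $\nabla S_tv$ is bounded uniformly in $t$, so $|v_\lambda'|\lesssim\lambda^{-1}$ there. Moreover,
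\[
\big((v_\lambda')^2-\lambda v_\lambda^2\big)'=-\frac{2(d-1)}r(v_\lambda')^2-2vv_\lambda'.
\]
We may therefore differentiate under the integral. Using $\int v_\lambda'\,d\sigma=(Lv)'=(av)'$, we find
\[
\mathcal H'=-a'v^2-\frac{2(d-1)}r\int(v_\lambda')^2\,d\sigma\le0.
\]
Together with the values at $0$ and $\infty$, this shows that $\mathcal H$ is constant. Hence $v_\lambda$ is constant for some $\lambda$, and then so is $v=(\lambda-\Delta)v_\lambda$. Since $v(0)=0$, we conclude that $u_1=u_2$. Letting $r\to\infty$ gives $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solitary}]
Let $u$ be the radial solution given by Proposition~\ref{prop:existence} with $P=\infty$. By Theorem~\ref{thm:asymptotics} in case (c), it is positive outside the origin. It is bounded and nondecreasing in $|x|$, so it has a limit $\mu>0$ at infinity.

Letting $|x|\to\infty$ in \eqref{eq:crest} gives $2Lu(0)=\mu(2-\mu)$. Hence $\varphi=\mu-u$ is a radial, nonincreasing, highest solitary wave. Its regularity and the expansion \eqref{eq:cusp} follow from Theorems~\ref{thm:holder} and~\ref{thm:asymptotics}. Its speed and decay are given by Proposition~\ref{prop:speed}, and its uniqueness by Proposition~\ref{prop:unique}.
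\end{proof}

\end{document}
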